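\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Div}{Div}
\newcommand{\Sa}{\mathrm{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of the Harnack estimate]{A short proof of the Harnack
estimate for conjugate heat kernels on evolving manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality of Cao, Guo and Tran for the
conjugate heat kernel of a geometric flow whose M\"uller quantity $\D$ is
nonnegative. The inequalities of Perelman and Ni on closed manifolds are
special cases. We replace the Dirac mass by a Gaussian and apply the maximum
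principle once, using a wider Gaussian as the barrier. No gradient estimate,
heat kernel bound, asymptotic expansion, reduced distance or entropy is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let $g(t)$,
$0\le t\le T$, be a smooth family of Riemannian metrics on $M$. Write
\begin{equation}\label{flow}
\frac{\partial g}{\partial t}=-2\alpha,\qquad \Sa\doteqdot g^{ij}\alpha_{ij}.
\end{equation}
To such a flow and a tangent vector $V$, R. M\"uller \cite{Muller} attached
the quantity
\begin{equation}\label{D}
\begin{split}
\D_\alpha(V)\doteqdot{}&\frac{\partial \Sa}{\partial t}-\Delta \Sa-2|\alpha|^2
+2(\Rc-\alpha)(V,V)\\
&+\langle 4\Div(\alpha)-2\nabla \Sa,V\rangle,
\end{split}
\end{equation}
where $\Div(\alpha)_k=g^{ij}\nabla_i\alpha_{jk}$. We write $\D_\alpha\ge0$ if
$\D_\alpha(V)\ge 0$ for every $V$, at all points and times. This condition
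makes the reduced volume \cite{Muller} and the entropy \cite{GPT} monotone.
X. Cao, H. Guo and H. Tran \cite{CGT} showed that it also implies
G. Perelman's Harnack inequality \cite[Corollary 9.3]{Perelman} for the
conjugate heat kernel.

Perelman's Harnack quantity $v$ is a subsolution of the conjugate heat
equation, so the whole difficulty lies at the pole of the kernel. Perelman
reduced the inequality to a statement about $\lim_{t\to T}\int_M v\Phi\,d\mu$,
where $\Phi$ is a positive solution of the heat equation. L. Ni \cite{Ni06}
estimated this limit by combining a gradient estimate, a mean value
inequality, the reduced distance and the short-time expansion of the kernel,
and \cite{CGT} carries these tools over to the flow \eqref{flow}. For the
Ricci flow, S.-Y. Hsu \cite{Hsu}, building on work of A. Chau, L.-F. Tam and
C. Yu \cite{CTY}, avoided the reduced distance by using a Li--Yau type
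estimate and Gaussian bounds for the kernel.

Our aim is to prove the inequality without examining the kernel near its pole.

\subsection{Main Results}

Set $\tau\doteqdot T-t$ and
\[
\Box^*\doteqdot\frac{\partial}{\partial\tau}-\Delta+\Sa .
\]
For $y\in M$ and $0\le t<T$, let
\[
H(x,t;y,T)=(4\pi\tau)^{-n/2}e^{-h}
\]
be the fundamental solution of the conjugate heat equation $\Box^*u=0$ with
pole at $(y,T)$. Its derivatives are always taken in the variables $(x,t)$.

We start from the evolution identity of \cite[Theorem 1.1]{CGT}, which for the
Ricci flow is \cite[Proposition 9.1]{Perelman}. We state it with $\tau$
shifted by a constant, and we include a proof.

\begin{theorem}\label{identity}
Let $\eps\ge0$ and $\sigma=\tau+\eps$. Suppose that
$u=(4\pi\sigma)^{-n/2}e^{-f}$ satisfies $\Box^*u=0$, and put
\begin{equation}\label{v}
v=\Big(\sigma\big(2\Delta f-|\nabla f|^2+\Sa\big)+f-n\Big)u .
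\end{equation}
Then
\[
\Box^*v=-2\sigma u\Big|\alpha+\nabla\nabla f-\frac{g}{2\sigma}\Big|^2
-\sigma u\,\D_\alpha(\nabla f).
\]
\end{theorem}

The Harnack estimate \cite[Theorem 1.2]{CGT} is the following.

\begin{theorem}\label{main}
Suppose that $\D_\alpha\ge0$. Then, for every $y\in M$,
\begin{equation}\label{harnack}
\tau\big(2\Delta h-|\nabla h|^2+\Sa\big)+h-n\le0
\qquad\text{on } M\times[0,T).
\end{equation}
\end{theorem}

To prove it, we let $u_\eps$ be the conjugate heat solution which at time $T$
is a Gaussian of width $\sqrt\eps$ centered at $y$, and we define $v_\eps$ by
\eqref{v}. At time $T$ everything is explicit, and one checks by hand that
\[
v_\eps\le C\eps\,u_{2\eps}.
\]
The maximum principle preserves this inequality, and \eqref{harnack} is its
limit as $\eps\to0$.

\begin{remark}
The hypothesis holds for the Ricci flow, where $\D_\alpha=0$, and for a static
metric with $\Rc\ge0$, where $\D_\alpha(V)=2\Rc(V,V)$. These give the
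inequalities of Perelman \cite{Perelman} and of Ni \cite{Ni04} on closed
manifolds. Other examples, including the Ricci-harmonic flow, are discussed in
\cite{Muller, CGT}.
\end{remark}

\begin{remark}
The ingredients have precedents. Gaussians are the usual test functions for
the entropy at small scales; see \cite[Proposition 3.2]{STW} and
\cite[Section 2.3]{CGT}. The maximum principle is applied to $v/u$ in
\cite[Corollary 9.2]{Perelman}. B. Wang \cite[Theorem 4.2]{Wang} proved a
Harnack inequality with shifted $\tau$ for solutions that start from a
minimizer of the local entropy, and S. Huang and Z. Peng
\cite[Theorem 3.7]{HP} extended it to complete Ricci flows with scalar
curvature bounded below. What we add is the pointwise comparison of $v_\eps$
with $u_{2\eps}$, and its use to reach the kernel itself. We have not found
this argument in the literature.
\end{remark}

\section{Preliminaries}

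\subsection{Evolution Equations}

Since $\partial_\tau g=2\alpha$, we have
$\partial_\tau g^{ij}=-2\alpha^{ij}$ and
$g^{ij}\partial_\tau\Gamma_{ij}^k=(2\Div(\alpha)-\nabla\Sa)^k$. Hence, for any
smooth function $f$ on space-time,
\begin{equation}\label{variation}
\begin{split}
\partial_\tau|\nabla f|^2
&=2\langle\nabla f_\tau,\nabla f\rangle-2\alpha(\nabla f,\nabla f),\\
\partial_\tau\Delta f
&=\Delta f_\tau-2\langle\alpha,\nabla\nabla f\rangle
-\langle2\Div(\alpha)-\nabla\Sa,\nabla f\rangle .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{identity}]
In terms of $f$, the equation $\Box^*u=0$ reads
\begin{equation}\label{f}
f_\tau+\frac{n}{2\sigma}=\Delta f-|\nabla f|^2+\Sa .
\end{equation}
Let $L\doteqdot\partial_\tau-\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle$,
so that $\Box^*(uw)=u\,Lw$ for every smooth $w$. Then
\begin{align*}
L\Big(f_\tau+\frac n{2\sigma}\Big)
&=\Sa_\tau-2\langle\alpha,\nabla\nabla f\rangle+2\alpha(\nabla f,\nabla f)
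-\langle2\Div(\alpha)-\nabla\Sa,\nabla f\rangle,\\
L|\nabla f|^2
&=-2|\nabla\nabla f|^2-2(\Rc+\alpha)(\nabla f,\nabla f)
+2\langle\nabla f,\nabla\Sa\rangle,\\
L\Sa&=\Sa_\tau-\Delta\Sa+2\langle\nabla f,\nabla\Sa\rangle .
\end{align*}
The first line is the $\tau$-derivative of \eqref{f}, computed with
\eqref{variation}. The second follows from \eqref{variation}, the Bochner
formula and the gradient of \eqref{f}. By \eqref{f} again,
\[
P\doteqdot2\Delta f-|\nabla f|^2+\Sa
=2\Big(f_\tau+\frac n{2\sigma}\Big)+|\nabla f|^2-\Sa .
\]
Combining the three lines with coefficients $2,1,-1$, and comparing with
\eqref{D}, we get
\[
LP=-2|\alpha+\nabla\nabla f|^2-\D_\alpha(\nabla f).
\]
Finally, $Lf=|\nabla f|^2+\Sa-\frac n{2\sigma}$ by \eqref{f}, so
\begin{align*}
L(\sigma P+f-n)&=\sigma LP+2(\Sa+\Delta f)-\frac n{2\sigma}\\
&=-2\sigma\Big|\alpha+\nabla\nabla f-\frac g{2\sigma}\Big|^2
-\sigma\D_\alpha(\nabla f).\qedhere
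\end{align*}
\end{proof}

\subsection{The Conjugate Heat Equation}

We use two basic facts about linear parabolic equations on a closed manifold.
Neither depends on the sign of $\D_\alpha$.

\smallskip
\noindent{\bf a.} \emph{The fundamental solution} (see \cite{Guenther} and
\cite[Chapter 24]{Chow}). For each $t<T$, the function $H(x,t;z,T)$ is
positive and smooth in $(x,z)\in M\times M$. For each $G\in C^\infty(M)$ there
is a unique $u\in C^\infty(M\times[0,T])$ with $\Box^*u=0$ and $u(\cdot,T)=G$,
and for $t<T$ it is given by
\begin{equation}\label{representation}
u(x,t)=\int_M H(x,t;z,T)\,G(z)\,d\mu_{g(T)}(z).
\end{equation}
In particular, $u>0$ if $G>0$.

\smallskip
\noindent{\bf b.} \emph{The maximum principle.} If
$Z\in C^\infty(M\times[0,T])$ satisfies $\Box^*Z\le0$ and $Z(\cdot,T)\le0$,
then $Z\le0$. Indeed, for $K>\max|\Sa|$ we have
$(\partial_\tau-\Delta+\Sa+K)(e^{-K\tau}Z)\le0$, so $e^{-K\tau}Z$ cannot attain
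a positive maximum at a point where $\tau>0$.

\section{Estimates on the Heat Kernel}

We now build the Gaussians, estimate their Harnack quantity at time $T$, and
deduce Theorem \ref{main}.

\subsection{A Gaussian Estimate}

In this subsection all geometric quantities refer to $g(T)$. Fix $y\in M$ and
normal coordinates $\xi$ centered at $y$. Choose a smooth function $\phi$ on
$M$ that equals $|\xi|^2$ near $y$ and is positive on $M\setminus\{y\}$. For
instance, take $\phi=\chi|\xi|^2+1-\chi$, where $0\le\chi\le1$ is a cutoff
function supported in the chart and equal to $1$ near $y$. For $\eps>0$ define
\[
G_\eps\doteqdot(4\pi\eps)^{-n/2}e^{-\phi/(4\eps)} .
\]

\begin{lemma}\label{gauss}
The functions $G_\eps$ have the following properties.

\noindent{\bf a.} For every continuous function $\psi$ on $M$,
\[
\lim_{\eps\to0}\int_M\psi\,G_\eps\,d\mu=\psi(y).
\]

\noindent{\bf b.} There is a constant $C$ such that, for every $\eps>0$ and
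$f=\phi/(4\eps)$,
\[
\Big(\eps\big(2\Delta f-|\nabla f|^2+\Sa\big)+f-n\Big)G_\eps
\le C\eps\,G_{2\eps}\qquad\text{on }M.
\]
\end{lemma}

\begin{proof}
{\bf a.} Outside a small ball about $y$, the function $\phi$ has a positive
lower bound, so $G_\eps\to0$ uniformly there. Inside the ball, substitute
$\xi=\sqrt\eps\,\eta$ and use dominated convergence together with
$\int_{\mathbb R^n}(4\pi)^{-n/2}e^{-|\eta|^2/4}\,d\eta=1$.

{\bf b.} In normal coordinates $g^{ij}=\delta^{ij}+O(|\xi|^2)$ and
$\Gamma_{ij}^k=O(|\xi|)$. Thus $\Delta\phi=2n+O(\phi)$ and
$|\nabla\phi|^2=4\phi+O(\phi^2)$ near $y$. Since $M$ is compact and $\phi>0$
away from $y$, there is a constant $A$ such that, on all of $M$,
\[
\Sa\le A,\qquad \Delta\phi-2n\le A\phi,\qquad
4\phi-|\nabla\phi|^2\le A\phi^2,
\]
and we may take $A>0$. With $s=\phi/(8\eps)\ge0$, it follows that
\begin{align*}
\eps\big(2\Delta f-|\nabla f|^2+\Sa\big)+f-n
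&=\eps\Sa+\frac{\Delta\phi-2n}{2}+\frac{4\phi-|\nabla\phi|^2}{16\eps}\\
&\le A\eps\,(1+4s+4s^2)\le 8A\eps\,e^{s}.
\end{align*}
As $e^sG_\eps=2^{n/2}G_{2\eps}$, the claim holds with $C=2^{n/2+3}A$.
\end{proof}

\subsection{Proof of the Harnack Estimate}

\begin{proof}[Proof of Theorem \ref{main}]
For $\eps>0$, let
\[
u_\eps=\big(4\pi(\tau+\eps)\big)^{-n/2}e^{-f_\eps}
\]
be the solution of $\Box^*u_\eps=0$ with $u_\eps(\cdot,T)=G_\eps$. It is smooth
and positive on $M\times[0,T]$, and $f_\eps(\cdot,T)=\phi/(4\eps)$. Put
\[
v_\eps=\Big((\tau+\eps)\big(2\Delta f_\eps-|\nabla f_\eps|^2+\Sa\big)
+f_\eps-n\Big)u_\eps .
\]
The function $Z=v_\eps-C\eps\,u_{2\eps}$ satisfies $\Box^*Z=\Box^*v_\eps\le0$,
by Theorem \ref{identity} and the hypothesis $\D_\alpha\ge0$. It satisfies
$Z(\cdot,T)\le0$ by Lemma \ref{gauss}\,{\bf b}. The maximum principle gives
\begin{equation}\label{key}
v_\eps\le C\eps\,u_{2\eps}\qquad\text{on }M\times[0,T].
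\end{equation}

Now fix $(x,t)$ with $t<T$. For $k=0,1,2$, the tensor $\nabla_x^kH(x,t;z,T)$
depends continuously on $z$. Differentiating \eqref{representation} and
applying Lemma \ref{gauss}\,{\bf a} to each component, we find that, as
$\eps\to0$,
\[
\nabla^ku_\eps(x,t)=\int_M\nabla_x^kH(x,t;z,T)\,G_\eps(z)\,d\mu_{g(T)}(z)
\longrightarrow\nabla_x^kH(x,t;y,T).
\]
Since $H(x,t;y,T)>0$ and $\tau>0$, also $\nabla^kf_\eps\to\nabla^kh$ at
$(x,t)$ for $k=0,1,2$. So at $(x,t)$ the left side of \eqref{key} tends to
\[
\Big(\tau\big(2\Delta h-|\nabla h|^2+\Sa\big)+h-n\Big)H,
\]
while the right side tends to $0$. Dividing by $H$ gives \eqref{harnack}.
\end{proof}

\begin{remark}
The factor $u_{2\eps}$ in \eqref{key} cannot be replaced by $u_\eps$. At a
maximum point of $\phi$, the ratio $v_\eps/u_\eps$ at time $T$ equals
$\phi/(4\eps)+O(1)$, so the monotonicity of $\max v_\eps/u_\eps$ gives nothing
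in the limit. This error occurs where $G_\eps$ is exponentially small, and the
wider Gaussian absorbs it.
\end{remark}

\begin{remark}
In \cite[Section 3.3]{CGT}, Theorem \ref{main} is deduced from the auxiliary
statement that $\int_Mv\Phi\,d\mu\to0$ as $t\to T$, where $v$ is the Harnack
quantity of $H$ and $\Phi$ is a positive heat solution. We neither use nor
reprove that statement.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CGT}
X. Cao, H. Guo and H. Tran, \emph{Harnack estimates for conjugate heat kernel
on evolving manifolds}, Math. Z. \textbf{281} (2015), 201--214;
arXiv:1408.4155.

\bibitem{CTY}
A. Chau, L.-F. Tam and C. Yu, \emph{Pseudolocality for the Ricci flow and
applications}, Canad. J. Math. \textbf{63} (2011), 55--85.

\bibitem{Chow}
B. Chow et al., \emph{The Ricci flow: techniques and applications. Part III.
Geometric-analytic aspects}, Math. Surveys Monogr. 163, Amer. Math. Soc.,
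2010.

\bibitem{Guenther}
C. M. Guenther, \emph{The fundamental solution on manifolds with
time-dependent metrics}, J. Geom. Anal. \textbf{12} (2002), 425--436.

\bibitem{GPT}
H. Guo, R. Philipowski and A. Thalmaier, \emph{Entropy and lowest eigenvalue
on evolving manifolds}, Pacific J. Math. \textbf{264} (2013), 61--81.

\bibitem{Hsu}
S.-Y. Hsu, \emph{Some results for the Perelman LYH-type inequality},
arXiv:0801.3506.

\bibitem{HP}
S. Huang and Z. Peng, \emph{Local entropy and pseudolocality for complete
Ricci flows}, arXiv:2612.05623.

\bibitem{Muller}
R. M\"uller, \emph{Monotone volume formulas for geometric flows}, J. Reine
Angew. Math. \textbf{643} (2010), 39--57.

\bibitem{Ni04}
L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal.
\textbf{14} (2004), 87--100.

\bibitem{Ni06}
L. Ni, \emph{A note on Perelman's LYH-type inequality}, Comm. Anal. Geom.
\textbf{14} (2006), 883--905; arXiv:math/0602337.

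\bibitem{Perelman}
G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric
applications}, arXiv:math/0211159.

\bibitem{STW}
N. Sesum, G. Tian and X. Wang, \emph{Notes on Perelman's paper on the entropy
formula for the Ricci flow and its geometric applications}, unpublished notes,
2003.

\bibitem{Wang}
B. Wang, \emph{The local entropy along Ricci flow. Part A: the
no-local-collapsing theorems}, Camb. J. Math. \textbf{6} (2018), 267--346;
arXiv:1706.08485.

\end{thebibliography}

\end{document}
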